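\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity one for distinguished representations]{Multiplicity one for representations distinguished by pairs of exceptional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Distinguished representations, exceptional representations, multiplicity one, standard modules, Speh representations}

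\begin{abstract}
Let $\theta$ and $\theta'$ be Kazhdan--Patterson exceptional representations of the double cover of $\GL_n$ over a non-Archimedean local field. We compute the dimension of the space of invariant trilinear forms on $\tau\times\theta\times\theta'$ for every standard module $\tau$. It follows that every irreducible quotient of $\theta\otimes\theta'$ occurs with multiplicity one and, in characteristic zero, has an orthogonal Langlands parameter. We also determine all distinguished principal series representations, including the reducible ones, and, in characteristic zero, all distinguished ladder representations and irreducible unitary representations.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}
Throughout, $F$ is a non-Archimedean local field with $\operatorname{char}F\ne2$, $G_n=\GL_n(F)$ and $\nu=|\det|$. Kazhdan and Patterson \cite{KP} constructed the exceptional representations of the metaplectic double cover $\widetilde{G}_n$. The tensor product of two of them is a representation of $G_n$. Following Kaplan \cite{Kap1}, we call a representation $\tau$ of $G_n$ distinguished if
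\begin{align}\label{eq:hom}
\Hom_{G_n}(\theta\otimes\theta',\tau^{\vee})
\end{align}
is nonzero for some exceptional $\theta$ and $\theta'$, normalized as in Section~\ref{subsection:exceptional}.

Our main result computes \eqref{eq:hom} for all standard modules. Let $\mm=\{\Delta_1,\ldots,\Delta_t\}$ be a multiset of irreducible essentially square-integrable representations of general linear groups. Denote the corresponding standard module by $S(\mm)$ and its Langlands quotient by $L(\mm)$. We say that $\mm$ satisfies condition $(\star)$ if there is an involution $w$ of $\{1,\ldots,t\}$ such that
\begin{itemize}
\item $\Delta_{w(i)}\cong\Delta_i^{\vee}$ when $w(i)\ne i$,
\item $\Delta_i$ is distinguished when $w(i)=i$.
\end{itemize}
A character of $G_1$ is distinguished exactly when its square is trivial, so for characters this is the condition $(\star)$ of \cite{Kap1}. In characteristic $0$ the distinguished square-integrable representations are known \cite{Kap2,Yam}, and $(\star)$ says that the Langlands parameter of $L(\mm)$ is orthogonal.

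\begin{theorem}\label{theorem:standard}
Let $\tau=S(\mm)$ be a standard module of $G_n$. For all $\theta$ and $\theta'$, the dimension of \eqref{eq:hom} is at most one. The representation $\tau$ is distinguished if and only if $\mm$ satisfies $(\star)$.
\end{theorem}

The central character of $\tau$ determines the pairs $(\theta,\theta')$ for which the dimension is one (Section~\ref{subsection:exceptional}). Passing to the Langlands quotient gives a statement about the entire admissible dual.

\begin{theorem}\label{theorem:irreducible}
Let $\tau=L(\mm)$ be any irreducible representation of $G_n$. For all $\theta$ and $\theta'$, the dimension of \eqref{eq:hom} is at most one. If $\tau$ is distinguished, then $\mm$ satisfies $(\star)$. In particular, if $\operatorname{char}F=0$, a distinguished irreducible representation is self-dual and its Langlands parameter is orthogonal.
\end{theorem}

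The main theorem of \cite{Kap1} states that $(\star)$ is necessary for a principal series representation to be distinguished, and sufficient when the representation is irreducible. We remove the irreducibility assumption. No condition is placed on the order of the inducing data.

\begin{theorem}\label{theorem:principal}
Let $\rho_1,\ldots,\rho_t$ be irreducible supercuspidal representations, for instance characters of $F^*$. The parabolically induced representation $\rho_1\times\ldots\times\rho_t$ is distinguished if and only if $\{\rho_1,\ldots,\rho_t\}$ satisfies $(\star)$.
\end{theorem}

The form on $S(\mm)$ need not factor through $L(\mm)$. We decide when it does for two classes of representations, whose definitions are recalled in Section~\ref{subsection:segments}.

\begin{theorem}\label{theorem:ladder}
Assume $\operatorname{char}F=0$. A ladder representation $L(\Delta_1,\ldots,\Delta_t)$ is distinguished if and only if it is self-dual and one of the following holds:
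\begin{itemize}
\item $t=2r-1$ and $\Delta_r$ is distinguished,
\item $t=2r$ and $\Delta_r,\Delta_{r+1}$ are not linked,
\item $t=2r$, $\Delta_r,\Delta_{r+1}$ are linked, and $\Delta_r\cup\Delta_{r+1}$ is not distinguished.
\end{itemize}
\end{theorem}

For an essentially square-integrable $\Delta$, consider the Speh representation
\[
u(\Delta,k)=L(\nu^{(k-1)/2}\Delta,\nu^{(k-3)/2}\Delta,\ldots,\nu^{(1-k)/2}\Delta).
\]

\begin{theorem}\label{theorem:Speh}
Assume $\operatorname{char}F=0$ and that $\tau=u(\Delta_1,k_1)\times\ldots\times u(\Delta_t,k_t)$ is irreducible. Then $\tau$ is distinguished if and only if, for every $k\geq1$, the multiset $\mm_k=\{\Delta_i:k_i=k\}$ satisfies $(\star)$.
\end{theorem}

By Tadi\'c's classification \cite{Tad}, Theorem~\ref{theorem:Speh} covers all irreducible unitary representations. It also shows that $(\star)$ is not sufficient in Theorem~\ref{theorem:irreducible}. If $\rho$ is supercuspidal with a symplectic parameter, then $u(\rho,2)$ has an orthogonal parameter and is not distinguished. We do not obtain a necessary and sufficient condition for an arbitrary irreducible representation.

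The study of \eqref{eq:hom} began with Savin \cite{Sav}, for $n=3$, and with the work of Bump and Ginzburg \cite{BG} on the symmetric square $L$-function. Kable \cite{Kab1} proved uniqueness in special cases, and Savin's conjecture on spherical quotients was settled in \cite{Kab2,Kap1}. The assumption on Whittaker models made in those works has since been proved \cite{Kap2,Yam}.

Two earlier results are closest to ours. Kaplan \cite{Kap2} classified the distinguished irreducible \emph{generic} representations, as conjectured in \cite{Kap1}. This is the criterion of Theorem~\ref{theorem:standard} for irreducible $S(\mm)$, and the case $k_1=\ldots=k_t=1$ of Theorem~\ref{theorem:Speh}. Yamana \cite{Yam} proved multiplicity one for irreducible \emph{unitary} representations. To our knowledge, neither multiplicity one nor self-duality was known for general irreducible representations. Kaplan and Yamana \cite{KY} determined the distinguished part of the global discrete spectrum and constructed local forms on a family of induced representations, so some of our existence statements overlap with theirs.

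There is a parallel theory for symmetric pairs. Distinguished standard modules were studied by Gurevich \cite{Gur} for Galois periods and by Suzuki \cite{Suz} for linear periods. Theorems~\ref{theorem:ladder} and \ref{theorem:Speh} are modeled on the Galois results of Gurevich \cite{Gur} for ladders and Matringe \cite{Mat} for unitary representations. From them we borrow the use of the kernel of $S(\mm)\to L(\mm)$ and the descent along highest derivatives. For those pairs, multiplicity one for irreducible representations comes from the Gelfand--Kazhdan method. Here it is deduced from the analysis of standard modules.

Our starting point is the filtration of the Jacquet modules of $\theta\otimes\theta'$ from \cite{Kap2}. In order to count dimensions, we identify its quotients as modules of the full Levi subgroup. For a standard module we then split off the tempered factor whose exponent has the largest absolute value. All quotients of the filtration but one have vanishing $\Hom$ and $\Ext$ groups against the inducing data (for symmetric spaces, compare \cite{BD}). The remaining quotient pairs the first tempered factor with the last one. Removing these two factors leaves the dimension unchanged, and we are reduced to the tempered case.

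Section~\ref{section:preliminaries} collects notation and the results we quote. Section~\ref{section:filtrations} develops two filtrations, and the theorems are proved in Section~\ref{section:distinguished}.

\section{Preliminaries}\label{section:preliminaries}

\subsection{The groups}
We use the cover $\widetilde{G}_n$ of \cite{KP} with $c=0$, as in \cite{Kap1,Kap2}. The preimage of $H<G_n$ is $\widetilde{H}$. The group $G_0$ is trivial. Standard parabolic subgroups are written $Q_{n_1,\ldots,n_l}=M_{n_1,\ldots,n_l}\ltimes U_{n_1,\ldots,n_l}$, with modulus character $\delta_{n_1,\ldots,n_l}$. The mirabolic subgroup is $Y_n=G_{n-1}\ltimes U_{n-1,1}$. Put $G_n^{\square}=\{g\in G_n:\det g\in F^{*2}\}$.

Let $X$ be the finite group of characters of $F^*/F^{*2}$, viewed as characters of $G_n$ through $\det$. Fix a uniformizer $\varpi$, with valuation $v$, and a nontrivial additive character $\psi$.

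\subsection{Representations}
All representations are smooth and complex. We write $\boxtimes$ for the outer tensor product and $\ind$ for unnormalized compact induction. The twisted Jacquet modules $V_{U,\phi}$ are also unnormalized. Parabolic induction $\times$ and the Jacquet functor $r_{a,b}$ along $U_{a,b}$ are normalized. A representation is glued from $V_1,\ldots,V_l$ if it has a filtration with these quotients, in some order.

If $\pi$ is a representation of $G_n$, put $\deg\pi=n$. If $n>0$ and $\pi$ has a central character $\omega_\pi$, define its exponent $e(\pi)\in\mathbb{R}$ by $|\omega_\pi(z)|=|z|^{ne(\pi)}$. The exponent of a product is the mean of the exponents of its factors, weighted by degree.

For a representation $V$ of $Y_n$ and $U=U_{n-1,1}$, the functors of \cite{BZ2} are $\Psi^-V=\nu^{-1/2}V_U$ and $\Phi^-V=\nu^{-1/2}V_{U,\psi}$, where $\psi(u)=\psi(u_{n-1,n})$. The derivatives are $V^{(k)}=\Psi^-(\Phi^-)^{k-1}V$. For $n\geq2$ there is an exact sequence
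\begin{align}\label{eq:BZ}
0\to\ind_{Y_{n-1}U}^{Y_n}(\nu^{1/2}\Phi^-V\boxtimes\psi)\to V\to\nu^{1/2}V^{(1)}\to0.
\end{align}
We use the Geometric Lemma and the Leibniz rule for derivatives \cite{BZ2}, as well as second adjointness and the Bernstein center (see \cite{Ren}).

\subsection{Segments}\label{subsection:segments}
Let $\rho$ be irreducible and supercuspidal. The irreducible quotient of $\nu^x\rho\times\nu^{x+1}\rho\times\ldots\times\nu^y\rho$ is denoted $[x,y]_\rho$ or $[x,y]$, and is identified with its segment. These are the essentially square-integrable representations. The empty segment $[y+1,y]$ is the trivial representation of $G_0$. We have $[x,y]_\rho^\vee=[-y,-x]_{\rho^\vee}$.

A cut of $\Delta=[x,y]$ is a pair $\Delta'=[z,y]$, $\Delta''=[x,z-1]$ with $x\leq z\leq y+1$. If both parts are nonempty, then
\begin{align}\label{eq:cut}
e(\Delta')>e(\Delta)>e(\Delta'').
\end{align}
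By \cite{Z} (9.5) and the Geometric Lemma, $r_{a,b}(\Delta_1\times\ldots\times\Delta_t)$ is glued from the representations
\begin{align}\label{eq:pieces}
(\Delta_1'\times\ldots\times\Delta_t')\boxtimes(\Delta_1''\times\ldots\times\Delta_t''),
\end{align}
one for each choice of cuts with $\sum\deg\Delta_i'=a$. The $b$-th derivative is glued from the first factors of \eqref{eq:pieces} (\cite{Z} 9.6).

Order $\mm$ so that no segment precedes a later one in the sense of \cite{Z}, for example by decreasing exponents. Then $S(\mm)=\Delta_1\times\ldots\times\Delta_t$ depends only on $\mm$, and $L(\mm)^\vee=L(\mm^\vee)$. A product of segments with a common exponent is irreducible, and is called essentially tempered.

The representation $L(\Delta_1,\ldots,\Delta_t)$ is a ladder if $\Delta_i=[x_i,y_i]_\rho$, where $x_1>\ldots>x_t$, $y_1>\ldots>y_t$ and $x_i-x_j\in\mathbb{Z}$. We need two results of Lapid and M\'inguez on ladders (\cite{LM} Theorems~1 and 14).
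\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item\label{L1} The kernel of $S(\mm)\to L(\mm)$ is the sum, over those $i$ for which $\Delta_i$ and $\Delta_{i+1}$ are linked, of subrepresentations
\[
K_i\cong\Delta_1\times\ldots\times\Delta_{i-1}\times[x_{i+1},y_i]\times[x_i,y_{i+1}]\times\Delta_{i+2}\times\ldots\times\Delta_t.
\]
\item\label{L2} The irreducible subquotients of the derivatives of $L(\mm)$ are the representations $L([x_1',y_1],\ldots,[x_t',y_t])$, where $x_i\leq x_i'\leq y_i+1$ for all $i$ and $x_i'<x_{i-1}$ for $i>1$.
\end{enumerate}

The Grothendieck ring of the groups $G_n$ is a polynomial ring, and the highest nonzero derivative of an irreducible representation is irreducible (\cite{Z} 7.5, 8.1). The representations $u(\Delta,k)$, $k\geq1$, are prime elements of this ring \cite{Tad}.

\subsection{Exceptional representations}\label{subsection:exceptional}
By an exceptional representation of $\widetilde{G}_n$ we mean one of the irreducible genuine representations $\theta_{n,1,\gamma}$ of \cite{Kap1} (Section~2.6). The other representations of \cite{KP} are twists of these by characters of $G_n$, and such a twist can be moved to $\tau$. For $n=0$ we take the genuine character of $\widetilde{G}_0=\{\pm1\}$.

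The following facts are standard (\cite{KP} Section~I.2, \cite{Kab1} Section~5, \cite{Kap1} Sections~2.6 and 4.1). For even $n$ there is a single exceptional representation. For odd $n$, twisting by $X$ permutes them simply transitively. The family is stable under twisting by $X$, contragredients and complex conjugation. The scalar matrices $z^2I_n$ act trivially on $\theta\otimes\theta'$, and for odd $n$ the center of $G_n$ acts on it by a character.

Fix $\theta$ and set
\[
\Pi_n=\bigoplus_{\theta'}\theta\otimes\theta'=\begin{cases}\theta\otimes\theta&n\text{ even},\\ \bigoplus_{\chi\in X}\chi(\theta\otimes\theta)&n\text{ odd}.\end{cases}
\]
This does not depend on $\theta$, and $\Pi_0=\CC$. For a representation $\tau$ of $G_n$ put
\[
\Tri(\tau)=\Hom_{G_n}(\tau\otimes\Pi_n,\CC)=\Hom_{G_n}(\Pi_n,\tau^\vee),\qquad m(\tau)=\dim\Tri(\tau).
\]
Thus $\tau$ is distinguished if and only if $m(\tau)\ne0$. The functor $\Tri$ is contravariant and left exact, so a distinguished representation of finite length has a distinguished irreducible subquotient.

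Suppose that $\tau$ is distinguished and has a central character. Then $\omega_\tau^2=1$, and in particular $e(\tau)=0$. For odd $n$ the summands of $\Pi_n$ have distinct central characters. Hence, for every $n$, $\Tri(\tau)$ is the space \eqref{eq:hom} for a single $\theta'$, determined by $\theta$ and $\omega_\tau$.

\subsection{Metaplectic tensor}
We recall Kable's tensor $\theta_p\mt\theta_q$ of exceptional representations of $\widetilde{G}_p$ and $\widetilde{G}_q$ (\cite{Kab1} Propositions~3.1, 3.2 and Corollary~3.1; see also \cite{Kap1} Section~2.5). It is an irreducible representation of $\widetilde{M}_{p,q}$. It depends on a choice of central character, which we suppress. If $pq=0$ it is just an exceptional representation.

Let $p,q>0$, and assume that $q$ is even or that both are odd. With $H=G_p\times G_q^\square$,
\[
\theta_p\mt\theta_q=\ind_{\widetilde{H}}^{\widetilde{M}_{p,q}}(\theta_p\boxtimes\sigma),
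\]
where $\sigma$ is an irreducible summand of the restriction of $\theta_q$ to $\widetilde{G}_q^\square$. For odd $q$, $\sigma$ is the whole restriction. For even $q$, $\theta_q$ is induced from $\sigma$. If $p$ is even and $q$ is odd, the two factors exchange roles.

The commutator of elements of $\widetilde{G}_p$ and $\widetilde{G}_q$ is the Hilbert symbol of their determinants. So in the situation above, Mackey's formula reads
\begin{align}\label{eq:Mackey}
(\theta_p\mt\theta_q)|_{\widetilde{H}}=\bigoplus_{g\in G_q/G_q^\square}\chi_g\theta_p\boxtimes{}^g\sigma,
\end{align}
where $\chi_g=(\cdot,\det g)$ runs once through $X$.

\begin{lemma}\label{lemma:tensor}
Let $\vartheta=\theta_p\mt\theta_q$ and $\vartheta'=\theta_p'\mt\theta_q'$. As a representation of $G_p\times G_q$, $\Pi_p\boxtimes\Pi_q$ is isomorphic to $\vartheta\otimes\vartheta'$ if $p+q$ is even, and to $\bigoplus_{\chi\in X}\chi(\vartheta\otimes\vartheta')$ if $p+q$ is odd.
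\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:tensor}]
For $pq=0$ this is the definition. Otherwise, by symmetry, we may assume that $q$ is even or that both are odd. Apply the projection formula to $\vartheta$ and \eqref{eq:Mackey} to $\vartheta'$. This gives
\[
\vartheta\otimes\vartheta'=\bigoplus_g\chi_g(\theta_p\otimes\theta_p')\boxtimes V_g,\qquad V_g=\ind_{G_q^\square}^{G_q}(\sigma\otimes{}^g\sigma').
\]
If $p$ and $q$ are odd, each $V_g$ is $\bigoplus_\chi\chi(\theta_q\otimes\theta_q')=\Pi_q$, and the first factors add up to $\Pi_p$.

If $q$ is even, $\bigoplus_g{}^g\sigma'$ is the restriction of $\theta_q'$, whence $\bigoplus_gV_g=\theta_q\otimes\theta_q'=\Pi_q$. For even $p$ each first factor is $\Pi_p$. For odd $p$ we have $\chi V_g\cong V_g$, so the additional sum over $\chi$ replaces each first factor by $\Pi_p$.
\end{proof}

\subsection{Jacquet modules}\label{subsection:Jacquet}
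Let $n=a+b$ with $a,b>0$, $M=M_{a,b}$ and $U=U_{a,b}$. For $0\leq j\leq\min(a,b)$ we always write $p=a-j$ and $q=b-j$. Identify $U$ with the $a\times b$ matrices, and let $\psi_j(u)$ be $\psi$ of the trace of the lower left $j\times j$ block of $u$. The $\psi_j$ represent the $M$-orbits of characters of $U$.

Let $P_j=Q_{p,j}\times Q_{j,q}$. This is a parabolic subgroup of $M$ with Levi part $M_j=G_p\times G_j\times G_j\times G_q$. The stabilizer $S_j$ of $\psi_j$ consists of the elements of $P_j$ whose two components in $G_j$ agree. Its reductive part is $G_p\times G_j\times G_q$.

The following formula is due to Kable for $j=0$ (\cite{Kab1} Theorem~5.1) and to Kaplan in general (\cite{Kap2} Theorem~1.2 and Section~3; see Section~2.1 there for the characteristic):
\begin{align}\label{eq:twisted}
\theta_{U,\psi_j}\cong\delta_{p,2j,q}^{1/4}\,(\theta_p\mt\theta_q)\boxtimes\gamma_{j,\psi}.
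\end{align}
Here $\gamma_{j,\psi}$ is the genuine character of the cover of the diagonal $G_j$ given by the Weil factor of $x\mapsto\psi((-1)^{j-1}x)$ composed with $\det$. In particular $\gamma_{j,\psi}\gamma_{j,\psi^{-1}}=1$. The unipotent radical of $S_j$ acts trivially, since it is contracted by a central element of the cover of the reductive part, which acts by a scalar. So the left-hand side is a quotient of $\theta_{U_{p,2j,q}}$, and the modulus character in \eqref{eq:twisted} is the one dictated by the case $j=0$.

For $U=U_{n-1,1}$, \eqref{eq:twisted} and the description of the tensor give
\begin{align}\label{eq:derivatives}
\theta_U|_{\widetilde{G}_{n-1}}=\nu^{1/4}\bigoplus\theta_{n-1},\qquad\theta_{U,\psi^{-1}}|_{\widetilde{Y}_{n-1}}=\nu^{1/2}\theta_{n-2}.
\end{align}
The sum contains each exceptional representation of $\widetilde{G}_{n-1}$ once, and $\theta_{n-2}$ is an exceptional representation extended trivially to $U_{n-2,1}$. Both formulas also appear in \cite{Kap1} (Section~4.3).

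\section{Filtrations of the tensor product}\label{section:filtrations}

\subsection{Jacquet modules of $\Pi_n$}
Keep the notation of Section~\ref{subsection:Jacquet}. Let $\mathcal{S}(G_j)$ be the space of locally constant compactly supported functions on $G_j$, with the action $((g,h)f)(x)=f(h^{-1}xg)$ of $G_j\times G_j$. Consider the representation
\[
E_j=\Pi_p\boxtimes\mathcal{S}(G_j)\boxtimes\Pi_q
\]
of $M_j$. Let $I_j$ be its normalized parabolic induction from $P_j$ to $M$.

\begin{proposition}\label{proposition:filtration}
The $M$-module $r_{a,b}(\Pi_n)$ is glued from $I_0,\ldots,I_{\min(a,b)}$. The module $I_0=\Pi_a\boxtimes\Pi_b$ is a quotient and $I_{\min(a,b)}$ is a submodule.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{proposition:filtration}]
A smooth $U$-module $V$ is the space of compactly supported sections of an $l$-sheaf on the dual group $\widehat{U}$, with stalks $V_{U,\phi}$ (\cite{BZ1} 1.14 and Section~5). Apply this to the action of $U\times U$ on $\theta\otimes\theta'$. Taking coinvariants under the diagonal amounts to restricting the sheaf to the closed set $\{(\phi,\phi^{-1})\}$. Therefore $(\theta\otimes\theta')_U$ is the space of compactly supported sections of an $M$-equivariant $l$-sheaf on $\widehat{U}$, with stalks $\theta_{U,\phi}\otimes\theta'_{U,\phi^{-1}}$.

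The characters of rank at least $j$ form an open set. By \cite{BZ1} (1.16, 2.23) we obtain a filtration, in the stated order, with quotients
\[
\ind_{S_j}^M(\theta_{U,\psi_j}\otimes\theta'_{U,\psi_j^{-1}}).
\]
Insert \eqref{eq:twisted}. The two Weil factors cancel. For odd $n$ we also sum over the twists by $\chi\in X$, which are trivial on the diagonal $G_j$. Since $p+q\equiv n\pmod2$, Lemma~\ref{lemma:tensor} shows that the $j$-th quotient of $r_{a,b}(\Pi_n)$ is
\[
\ind_{S_j}^M\bigl(\delta_{a,b}^{-1/2}\delta_{p,2j,q}^{1/2}\,(\Pi_p\boxtimes1\boxtimes\Pi_q)\bigr).
\]
On $S_j$ we have $\delta_{p,2j,q}=\delta_{p,j,j,q}=\delta_{a,b}\delta_{P_j}$, so the character in this formula is $\delta_{P_j}^{1/2}$. Inducing first to $P_j$ gives $\delta_{P_j}^{1/2}E_j$, and inducing further to $M$ gives $I_j$.
\end{proof}

Let $\sigma_1$ and $\sigma_2$ be representations of finite length of $G_a$ and $G_b$, and put $\sigma=\sigma_1\boxtimes\sigma_2$. By Frobenius reciprocity,
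\begin{align}\label{eq:Frobenius}
\Tri(\sigma_1\times\sigma_2)=\Hom_M(r_{a,b}(\Pi_n),\sigma^\vee).
\end{align}
Second adjointness is an adjunction of exact functors, so it extends to $\Ext$ groups. Together with Casselman's duality for Jacquet modules, it gives
\begin{align}\label{eq:Ext}
\Ext_M^i(I_j,\sigma^\vee)=\Ext_{M_j}^i\bigl(E_j,(r_{p,j}\sigma_1\boxtimes r_{j,q}\sigma_2)^\vee\bigr).
\end{align}
In particular, $\Hom_M(I_0,\sigma^\vee)\ne0$ if and only if $\sigma_1$ and $\sigma_2$ are both distinguished. At the other end of the filtration we find, for $a\leq b$ and $a\geq b$ respectively,
\begin{align}
\Hom_M(I_a,\sigma^\vee)&=\Hom_{G_a\times G_{b-a}}\bigl((\sigma_1\boxtimes\Pi_{b-a})\otimes r_{a,b-a}\sigma_2,\CC\bigr),\label{eq:left}\\
\Hom_M(I_b,\sigma^\vee)&=\Hom_{G_{a-b}\times G_b}\bigl(r_{a-b,b}\sigma_1\otimes(\Pi_{a-b}\boxtimes\sigma_2),\CC\bigr).\label{eq:right}
\end{align}

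\begin{lemma}\label{lemma:vanishing}
The groups \eqref{eq:Ext} vanish for all $i\geq0$ in each of the following cases.
\begin{enumerate}[leftmargin=*]
\item $j<a$, and $e(\alpha)\ne0$ for every irreducible subquotient $\alpha\boxtimes\beta$ of $r_{p,j}\sigma_1$.
\item $j<b$, and $e(\beta)\ne0$ for every irreducible subquotient $\alpha\boxtimes\beta$ of $r_{j,q}\sigma_2$.
\item $j<a$, and $\sigma_1$ is irreducible, supercuspidal and not distinguished.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:vanishing}]
An element of the center of the category of $M_j$-modules acts on an $\Ext$ group in the same way through either argument. So it suffices to find such an element which kills $E_j$ and is invertible on the second argument.

In the first case $p>0$. Let $z$ be the scalar matrix $\varpi^2$ in $G_p$. It acts trivially on $E_j$. On each irreducible subquotient of the second argument it acts by a scalar of absolute value different from $1$. Hence $z-1$ is as required. The second case is the same, with $G_q$ in place of $G_p$.

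In the third case $r_{p,j}\sigma_1=0$ unless $j=0$, so let $j=0$. Consider the component of $\Pi_a$ in the Bernstein block of $\sigma_1^\vee$. The center of $G_a$ acts on it through the finite group $F^*/F^{*2}$, and a supercuspidal representation with a central character is semisimple. Therefore this component is a direct sum of unramified twists of $\sigma_1^\vee$ with central characters in $X$. These twists fall into finitely many isomorphism classes. The representation $\sigma_1^\vee$ does not occur, because $\sigma_1$ is not distinguished. Hence some element of the Bernstein center of $G_a$ acts by $0$ on $\Pi_a$ and by $1$ on $\sigma_1^\vee$.
\end{proof}

\begin{corollary}\label{corollary:open}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Let $\sigma_1$ be essentially tempered with $e(\sigma_1)>0$, or irreducible, supercuspidal and not distinguished. Then $\Tri(\sigma_1\times\sigma_2)$ is zero if $a>b$, and is isomorphic to \eqref{eq:left} if $a\leq b$.
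\item Let $\sigma_2$ be essentially tempered with $e(\sigma_2)<0$. Then $\Tri(\sigma_1\times\sigma_2)$ is zero if $b>a$, and is isomorphic to \eqref{eq:right} if $b\leq a$.
\end{enumerate}
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{corollary:open}]
By \eqref{eq:cut} and \eqref{eq:pieces}, Lemma~\ref{lemma:vanishing} applies to all $j<a$ in the first part, and to all $j<b$ in the second. Now use \eqref{eq:Frobenius}, Proposition~\ref{proposition:filtration} and the long exact sequence of $\Ext$.
\end{proof}

\subsection{Restriction to $Y_n$}
The next estimate is a form of the derivative argument of \cite{BG,Kab1,Yam}. We prove it in the generality we need.

\begin{proposition}\label{proposition:derivatives}
Let $\tau$ be a representation of $G_n$, $n\geq1$, with a central character. Then
\[
m(\tau)\leq\sum_{k=1}^nm(\nu^{1/2}\tau^{(k)}).
\]
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{proposition:derivatives}]
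For a representation $V$ of $Y_n$ and exceptional representations $\theta_n$ and $\theta_{n-1}$, put
\[
B(V,\theta_n,\theta_{n-1})=\Hom_{Y_n}(V\otimes\theta_n\otimes\nu^{-1/4}\theta_{n-1},\CC),
\]
where $U=U_{n-1,1}$ acts trivially on $\theta_{n-1}$.

There is a pair $\theta,\theta'$ with $\Tri(\tau)=\Hom_{\widetilde{G}_n}(\tau\otimes\theta,\theta'^\vee)$. A nonzero element of this space is surjective, since $\theta'^\vee$ is irreducible. By \eqref{eq:derivatives} there is a surjection of $\widetilde{Y}_n$-modules $\theta'^\vee\to\nu^{1/4}\theta_{n-1}^\vee$. Composition with it embeds $\Tri(\tau)$ in $B(\tau,\theta,\theta_{n-1})$. It is therefore enough to prove, for all $V$, $\theta_n$ and $\theta_{n-1}$,
\[
\dim B(V,\theta_n,\theta_{n-1})\leq\sum_{k=1}^nm(\nu^{1/2}V^{(k)}).
\]

For $n=1$ both sides are the dimension of the linear dual of $V$. For $n\geq2$ apply $B$ to \eqref{eq:BZ}. By the first formula in \eqref{eq:derivatives}, the quotient contributes
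\[
\Hom_{G_{n-1}}\bigl(\nu^{1/2}V^{(1)}\otimes(\theta_n)_U\otimes\nu^{-1/4}\theta_{n-1},\CC\bigr)=\Tri(\nu^{1/2}V^{(1)}).
\]
For the submodule we use Frobenius reciprocity for compact induction. The modulus character attached to $Y_{n-1}U\backslash Y_n\cong F^{n-1}-\{0\}$ is $\nu$, so the contribution is
\[
\Hom_{Y_{n-1}}\bigl(\nu^{1/2}\Phi^-V\otimes(\theta_n)_{U,\psi^{-1}}\otimes\nu^{-1/4}\theta_{n-1},\nu\bigr).
\]
By the second formula in \eqref{eq:derivatives}, this is $B(\Phi^-V,\theta_{n-1},\theta_{n-2})$. Since $(\Phi^-V)^{(k)}=V^{(k+1)}$, the estimate follows by induction on $n$.
\end{proof}

\section{Distinguished representations}\label{section:distinguished}

\subsection{Condition $(\star)$}\label{subsection:star}
\begin{claim}\label{claim:star}
A multiset satisfies $(\star)$ if and only if every $\Delta$ which is not distinguished has the same multiplicity as $\Delta^\vee$, and this multiplicity is even when $\Delta\cong\Delta^\vee$. Consequently, if two of $\mm$, $\mm'$ and $\mm+\mm'$ satisfy $(\star)$, so does the third.
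\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:star}]
A distinguished $\Delta$ has exponent $0$. It is therefore unitary, and $\Delta^\vee$ is its complex conjugate. As $\Pi_n$ is isomorphic to its complex conjugate, $\Delta^\vee$ is distinguished. So the involution in $(\star)$ can always be taken to fix exactly the distinguished members, and the claim follows.
\end{proof}

Suppose for the moment that $\operatorname{char}F=0$. A square-integrable $\Delta$ is distinguished if and only if $L(s,\Delta,\mathrm{Sym}^2)$ has a pole at $s=0$ (\cite{Kap2} Theorem~1.1, \cite{Yam}). By \cite{Hen}, this happens if and only if its parameter $\phi_\Delta$ is orthogonal. Thus $(\star)$ means that $\bigoplus_i\phi_{\Delta_i}$ is orthogonal, and it implies $\mm^\vee=\mm$.

The parameter of $[-y,y]_\rho$ is the tensor product of $\phi_\rho$ and the irreducible representation of $\mathrm{SL}_2(\CC)$ of dimension $2y+1$. This gives the following parity rule in characteristic $0$.
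\begin{enumerate}[label=(P),leftmargin=*]
\item\label{P} Let $\rho$ be self-dual. If $[-y,y]_\rho$ and $[-y',y']_\rho$ are nonempty and their lengths have opposite parity, exactly one of them is distinguished.
\end{enumerate}
We now return to $\operatorname{char}F\ne2$.

\subsection{Heredity}
The two parts of the next lemma are due to Kaplan (\cite{Kap1} Theorem~3, \cite{Kap2}). Both follow quickly from Proposition~\ref{proposition:filtration}.

\begin{lemma}\label{lemma:heredity}
A product of distinguished representations of finite length is distinguished. For every irreducible $\tau$, the representation $\tau\times\tau^\vee$ is distinguished.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lemma:heredity}]
The first part follows from \eqref{eq:Frobenius}, because $I_0$ is a quotient of $r_{a,b}(\Pi_n)$.

For the second, let $a=b=\deg\tau$ and $R=\CC[T,T^{-1}]$. Let $W$ be the $M$-module $(\tau^\vee\boxtimes\tau)\otimes R$, twisted by $(g,h)\mapsto T^{v(\det h)-v(\det g)}$. The map
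\[
\lambda(f)=\int_{G_a}f(x)T^{v(\det x)}\tau(x)\,dx
\]
is a nonzero element of $\Hom_M(I_a,W)$.

Let $j<a$ and let $z$ be the scalar matrix $\varpi^2$ in $G_p$. The Jacquet module of $\tau^\vee\boxtimes\tau$ for the parabolic subgroup opposite to $P_j$ has finite length, so it is killed by $f_j(z)$ for some polynomial $f_j\ne0$. The corresponding Jacquet module of $W$ is then killed by $f_j(T^{2p}z)$. Since $z$ is trivial on $E_j$, second adjointness shows that $f_j(T^{2p})$ kills $\Ext^1_M(I_j,W)$.

It follows that $\prod_{j<a}f_j(T^{2(a-j)})\lambda$ extends to a nonzero map $r_{a,a}(\Pi_n)\to W$. As $W$ is free over $R$, there is a largest $l$ such that the image lies in $(T-1)^lW$. Divide by $(T-1)^l$ and set $T=1$. By \eqref{eq:Frobenius}, the result is a nonzero element of $\Tri(\tau\times\tau^\vee)$.
\end{proof}

\subsection{Combinatorial characterization}
Grouping the segments of equal exponent, we write a standard module as
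\begin{align}\label{eq:standard}
S=\tau_1\times\ldots\times\tau_r,\qquad e_1>\ldots>e_r,
\end{align}
where $\tau_i$ is essentially tempered and $e_i=e(\tau_i)$. The key step is the following reduction.

\begin{proposition}\label{proposition:reduction}
Let $r\geq2$. If $\tau_r\not\cong\tau_1^\vee$, then $m(S)=0$. If $\tau_r\cong\tau_1^\vee$, then
\[
m(S)=m(\tau_2\times\ldots\times\tau_{r-1}).
\]
\end{proposition}

For $r=2$ the product is the trivial representation of $G_0$, for which $m=1$. We also need a necessary condition, which for square-integrable data is part of the classification in \cite{Kap2}.

\begin{lemma}\label{lemma:necessary}
Let $\Delta_1,\ldots,\Delta_t$ be all square-integrable (of exponent $0$), or all supercuspidal. If $\Delta_1\times\ldots\times\Delta_t$ is distinguished, then $\{\Delta_1,\ldots,\Delta_t\}$ satisfies $(\star)$.
\end{lemma}

We first deduce Theorems~\ref{theorem:standard}--\ref{theorem:principal}, and then prove these two statements.

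\begin{proof}[Proof of Theorem~\ref{theorem:standard}]
We show, by induction on $r$ in \eqref{eq:standard}, that $m(S)$ is $1$ if $\mm$ satisfies $(\star)$ and $0$ otherwise. The case $r=0$ is trivial. If $r=1$ and $e_1\ne0$, then $m(S)=0$ and $(\star)$ fails.

Let $r=1$ and $e_1=0$, so that $S$ is irreducible and tempered. For $k<n$, every irreducible subquotient of $\nu^{1/2}S^{(k)}$ has exponent at least $1/2$, by \eqref{eq:cut}. Hence $\nu^{1/2}S^{(k)}$ is not distinguished. Since $S^{(n)}$ is one-dimensional, Proposition~\ref{proposition:derivatives} gives $m(S)\leq1$. If $m(S)=1$, then $(\star)$ holds by Lemma~\ref{lemma:necessary}. The converse follows from Lemma~\ref{lemma:heredity}, because the factors of $S$ may be permuted.

Let $r\geq2$. Distinguished segments have exponent $0$, and duality reverses exponents. Therefore $\mm$ satisfies $(\star)$ if and only if $\tau_r\cong\tau_1^\vee$ and the segments of $\tau_2,\ldots,\tau_{r-1}$ satisfy $(\star)$. Proposition~\ref{proposition:reduction} completes the induction.
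\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:irreducible}]
The surjection $S(\mm)\to L(\mm)$ embeds $\Tri(L(\mm))$ in $\Tri(S(\mm))$. Apply Theorem~\ref{theorem:standard} and, for the last assertion, Section~\ref{subsection:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:principal}]
Necessity is contained in Lemma~\ref{lemma:necessary}. Assume $(\star)$ and argue by induction on $t$, the cases $t\leq1$ being trivial. Put $\sigma_1=\rho_1$ and $\sigma_2=\rho_2\times\ldots\times\rho_t$.

If $\rho_1$ is distinguished, then $\{\rho_2,\ldots,\rho_t\}$ satisfies $(\star)$ by Claim~\ref{claim:star}. Hence $\sigma_2$ is distinguished, and Lemma~\ref{lemma:heredity} applies.

Otherwise $\rho_1^\vee$ occurs among $\rho_2,\ldots,\rho_t$. By Corollary~\ref{corollary:open} it suffices to show that \eqref{eq:left} is nonzero. Decompose $r_{a,b-a}\sigma_2$ as a direct sum according to the supercuspidal support of the $G_a$-component. The summand belonging to $\rho_1^\vee$ is nonzero. By \eqref{eq:pieces} it is glued from the representations
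\[
\rho_i\boxtimes(\rho_2\times\ldots\times\rho_{i-1}\times\rho_{i+1}\times\ldots\times\rho_t),\qquad i\geq2,\quad\rho_i\cong\rho_1^\vee.
\]
One of these is therefore a quotient of $r_{a,b-a}\sigma_2$. Its second factor is distinguished, by Claim~\ref{claim:star} and the induction hypothesis. Thus \eqref{eq:left} is nonzero.
\end{proof}

\begin{remark}
Multiplicity one fails for general principal series representations. The representation $1\times\nu\times1$ of $G_3$ has length two. It contains the nonisomorphic irreducible representations $A=\nu^{1/2}1_{G_2}\times1$ and $B=1\times[0,1]_1$, so it equals $A\oplus B$. Hence $A\times A^\vee\oplus B\times B^\vee$ is a direct summand of $\tau=1\times\nu\times1\times1\times\nu^{-1}\times1$, and $m(\tau)\geq2$ by Lemma~\ref{lemma:heredity}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{proposition:reduction}]
Put $S'=\tau_2\times\ldots\times\tau_{r-1}$. Assume first that
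\begin{align}\label{eq:case}
e_1>-e_r,\qquad\text{or}\qquad e_1=-e_r\ \text{ and }\ \deg\tau_1\geq\deg\tau_r.
\end{align}
Since $e_1>e_r$, we have $e_1>0$. Apply the first part of Corollary~\ref{corollary:open} to $\sigma_1=\tau_1$ and $\sigma_2=S'\times\tau_r$. If $a>b$, then $m(S)=0$ and $\tau_r\not\cong\tau_1^\vee$, as claimed. Otherwise $\Tri(S)$ is the space \eqref{eq:left}.

Decompose $r_{a,b-a}\sigma_2$ into generalized eigenspaces for the center of $G_a$. Only the direct summand $J$ on which the $G_a$-component has exponent $-e_1$ can contribute to \eqref{eq:left}. It is glued from those pieces \eqref{eq:pieces} of $r_{a,b-a}\sigma_2$ whose first factor has exponent $-e_1$.

Consider such a piece. For each segment $\Delta$ of $\sigma_2$ with $\Delta'$ nonempty,
\[
e(\Delta')\geq e(\Delta)\geq e_r\geq-e_1.
\]
A weighted mean of the numbers $e(\Delta')$ equals $-e_1$, so all these inequalities are equalities. Thus $e_r=-e_1$, each such $\Delta$ belongs to $\tau_r$, and $\Delta'=\Delta$ by \eqref{eq:cut}. The degrees of these segments add up to $a=\deg\tau_1$, which is at least $\deg\tau_r$ by \eqref{eq:case}. So they are all the segments of $\tau_r$.

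We conclude that $J=\tau_r\boxtimes S'$ if $e_r=-e_1$ and $\deg\tau_r=\deg\tau_1$, and that $J=0$ otherwise. In the former case \eqref{eq:left} equals
\[
\Hom_{G_a}(\tau_1\otimes\tau_r,\CC)\otimes\Tri(S').
\]
As $\tau_1$ and $\tau_r$ are irreducible, the proposition follows under \eqref{eq:case}.

If \eqref{eq:case} fails, then $-e_r>e_1$, or $-e_r=e_1$ and $\deg\tau_r>\deg\tau_1$. In particular $\tau_r\not\cong\tau_1^\vee$ and $e_r<0$. Apply the second part of Corollary~\ref{corollary:open} to $\sigma_1=\tau_1\times S'$ and $\sigma_2=\tau_r$. If $m(S)\ne0$, then $b\leq a$ and some piece \eqref{eq:pieces} of $r_{a-b,b}\sigma_1$ has a second factor of exponent $-e_r$. Its nonempty segments satisfy
\[
e(\Delta'')\leq e(\Delta)\leq e_1\leq-e_r.
\]
Again equality must hold throughout. Then $e_1=-e_r$ and these segments belong to $\tau_1$, whence $\deg\tau_r\leq\deg\tau_1$. This is a contradiction, so $m(S)=0$.
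\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:necessary}]
Use induction on $t$, the cases $t\leq1$ being trivial. Let $\sigma_1=\Delta_1$ and $\sigma_2=\Delta_2\times\ldots\times\Delta_t$. By \eqref{eq:Frobenius}, $\Hom_M(I_j,\sigma^\vee)\ne0$ for some $j$. The values $0<j<a$ are excluded by the first case of Lemma~\ref{lemma:vanishing}. Indeed, its hypothesis follows from \eqref{eq:cut} for square-integrable $\Delta_1$, and is vacuous for supercuspidal $\Delta_1$.

If $j=0$, both $\Delta_1$ and $\sigma_2$ are distinguished, and the induction hypothesis applies.

If $j=a$, then \eqref{eq:left} is nonzero. So some piece $\alpha\boxtimes\beta$ of $r_{a,b-a}\sigma_2$, as in \eqref{eq:pieces}, has $\beta$ distinguished and $\Delta_1^\vee$ a quotient of $\alpha$. In this piece no segment is cut into two nonempty parts. This is clear for supercuspidal data, and follows from $e(\alpha)=0$ and \eqref{eq:cut} for square-integrable data. Hence $\alpha$ is the product of some of the $\Delta_i$, $i\geq2$, and $\beta$ is the product of the others.

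A product of two or more square-integrable (resp.\ supercuspidal) representations has no square-integrable (resp.\ supercuspidal) quotient. Therefore $\alpha=\Delta_i\cong\Delta_1^\vee$ for a single $i$. Now apply the induction hypothesis to $\beta$.
\end{proof}

\subsection{Ladder representations}
From here on $\operatorname{char}F=0$.

\begin{proof}[Proof of Theorem~\ref{theorem:ladder}]
Let $\tau=L(\mm)$ be the ladder. By Theorem~\ref{theorem:irreducible} we may assume that it is self-dual. We can then write $\Delta_i=[x_i,y_i]_\rho$ with $\rho$ self-dual, $x_i,y_i\in\half\mathbb{Z}$ and
\[
y_i=-x_{t+1-i}.
\]

Suppose one of the three conditions holds. Then $\mm$ satisfies $(\star)$, so $\Tri(S(\mm))\ne0$ by Theorem~\ref{theorem:standard}. By \ref{L1}, a nonzero form descends to $\tau$ as soon as no $K_i$ is distinguished. Each $K_i$ is a standard module, because the ends of its segments decrease. It contains $[x_{i+1},y_i]=\Delta_i\cup\Delta_{i+1}$ exactly once, and the dual of this segment is $[x_{t+1-i},y_{t-i}]$.

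The numbers $x_l$ are distinct, and so are the $y_l$. Hence, if $2i\ne t$, the dual segment does not occur in $K_i$. If $2i=t$, the segment is self-dual and, by assumption, not distinguished. In both cases $(\star)$ fails for $K_i$, and $\Tri(K_i)=0$ by Theorem~\ref{theorem:standard}. Thus $\tau$ is distinguished.

Conversely, let $\tau$ be distinguished. If $t=2r-1$, the self-dual segment $\Delta_r$ occurs once in $\mm$, so it is distinguished by Theorem~\ref{theorem:irreducible}. It remains to treat $t=2r$ with $\Delta_r$ and $\Delta_{r+1}$ linked, that is, $x_r-1\leq y_{r+1}=-x_r$.

By Proposition~\ref{proposition:derivatives}, some $\nu^{1/2}\tau^{(k)}$ has a distinguished irreducible subquotient $\tau'$. By \ref{L2}, its segments are the nonempty ones among $[x_i'+\half,y_i+\half]$. The segment with $i=r+1$ is nonempty, since $x_{r+1}'\leq x_r-1\leq y_{r+1}$. Theorem~\ref{theorem:irreducible} shows that $\tau'$ is self-dual, so $x_{r+1}'+\half=-(y_l+\half)$ for some $l$. In other words $x_{r+1}'+1=x_{t+1-l}$. As $x_{r+1}<x_{r+1}'+1\leq x_r$, this forces $x_{r+1}'=x_r-1$.

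Therefore the self-dual segment $[x_r-\half,\half-x_r]$ occurs in $\tau'$. It occurs only once, because the ends of the segments are distinct. By Theorem~\ref{theorem:irreducible} it is distinguished. Its length is $2-2x_r$, while $\Delta_r\cup\Delta_{r+1}=[-y_r,y_r]$ has length $2y_r+1$. These lengths have opposite parity, since $y_r-x_r\in\mathbb{Z}$. By \ref{P}, $\Delta_r\cup\Delta_{r+1}$ is not distinguished.
\end{proof}

\begin{corollary}\label{corollary:Speh}
For $k\geq1$, $u(\Delta,k)$ is distinguished if and only if $\Delta$ is.
\end{corollary}
\begin{proof}[Proof of Corollary~\ref{corollary:Speh}]
Either condition forces $\Delta$ to be self-dual. For odd $k$ the middle segment of the ladder is $\Delta$. For even $k$ the two middle segments are linked, and their union is longer than $\Delta$ by one. Apply Theorem~\ref{theorem:ladder} and \ref{P}.
\end{proof}

\subsection{Products of Speh representations}
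Let $\tau=u_1\times\ldots\times u_t$ be irreducible, where $u_i=u(\Delta_i,k_i)$ and $k_i\geq1$. Put
\[
\tau^-=u(\Delta_1,k_1-1)\times\ldots\times u(\Delta_t,k_t-1),
\]
omitting the factors with $k_i=1$. Let $A_i=\nu^{(k_i-1)/2}\Delta_i$ be the first segment of $u_i$. By \ref{L2}, the subquotients of the derivatives of $u_i$ are obtained by replacing $A_i$ with the part $A_i'$ of a cut, and keeping the other segments. By the Leibniz rule, $\nu^{-1/2}\tau^-$ is the highest derivative of $\tau$. In particular $\tau^-$ is irreducible.

\begin{lemma}\label{lemma:highest}
If $\tau$ is distinguished, so is $\tau^-$.
\end{lemma}

Granting the lemma, we prove the last theorem.

\begin{proof}[Proof of Theorem~\ref{theorem:Speh}]
Suppose each $\mm_k$ satisfies $(\star)$. Since $\tau$ is irreducible, its factors may be permuted. So $\tau$ is a product of representations $u(\Delta,k)\times u(\Delta,k)^\vee$ and of representations $u(\Delta,k)$ with $\Delta$ distinguished. It is distinguished by Lemma~\ref{lemma:heredity} and Corollary~\ref{corollary:Speh}.

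Conversely, let $\tau$ be distinguished. By Lemma~\ref{lemma:highest} and induction on $\deg\tau$, $\mm_k$ satisfies $(\star)$ for all $k\geq2$. We have $\tau=L(\sum_k\mathfrak{n}_k)$, where
\[
\mathfrak{n}_k=\nu^{(k-1)/2}\mm_k+\nu^{(k-3)/2}\mm_k+\ldots+\nu^{(1-k)/2}\mm_k.
\]
For $k\geq2$ the multiset $\nu^{-s}\mm_k$ is dual to $\nu^s\mm_k$, and the middle term, if there is one, is $\mm_k$. So $\mathfrak{n}_k$ satisfies $(\star)$. By Theorem~\ref{theorem:irreducible}, so does $\sum_k\mathfrak{n}_k$. Claim~\ref{claim:star} now shows that $\mathfrak{n}_1=\mm_1$ satisfies $(\star)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:highest}]
By Theorem~\ref{theorem:irreducible}, $\tau$ is self-dual. The $u_i$ are primes of the Grothendieck ring, so duality permutes them. Hence $\tau^-$ is self-dual as well.

By Proposition~\ref{proposition:derivatives}, some $\nu^{1/2}\tau^{(k)}$ has a distinguished irreducible subquotient $\tau'$, which is again self-dual. By the Leibniz rule, $\tau'$ arises from a choice of cuts of $A_1,\ldots,A_t$. Its supercuspidal support is the sum of that of $\tau^-$ and of the segments $C_i=\nu^{1/2}A_i'$. Therefore the set $C=\bigcup_iC_i$ is stable under duality. If $C$ is empty, then $\tau'=\tau^-$ and we are done. We assume that $C$ is nonempty and derive a contradiction.

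An element of $C$ of minimal exponent is the beginning of some $C_i=[x,y]_\rho$. Since $C=C^\vee$, the end $\nu^y\rho$ belongs to some $C_j^\vee=[x',y']_\rho\subset C$. By minimality,
\[
x\leq x'\leq y\leq y'.
\]
Recovering $A_i$ and $A_j$ from $C_i$ and $C_j$, we find
\[
A_i=[x_0,y-\half]_\rho,\qquad A_j^\vee=[x'+\half,y_0]_\rho,
\]
with $x_0\leq x-\half$ and $y_0\geq y'+\half$. So $A_j^\vee$ begins and ends strictly later than $A_i$. Now $A_j^\vee$ is the last segment of $u_j^\vee$, and $u_j^\vee\cong u_l$ for some $l$. We have $l\ne i$, because no segment of $u_i$ begins later than $A_i$.

Thus the segments of $u_l$, followed by those of $u_i$, form a ladder. The product $u_l\times u_i$ is a quotient of the standard module of this ladder. It is irreducible, since $\tau$ is, so it is the ladder representation itself. By the Leibniz rule it has a nonzero derivative of order $\deg A_l+\deg A_i$.

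On the other hand, \ref{L2} allows only the segments $A_l$ and $A_i$ of this ladder to be shortened. The new beginning of $A_i$ is at most $x'-\half\leq y-\half$, so $A_i$ cannot be removed entirely. Hence every nonzero derivative has order less than $\deg A_l+\deg A_i$. This is the desired contradiction.
\end{proof}

\end{document}
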